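# A short proof of the classification of spin characters proportional to linear characters in characteristic 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fayers and McDowell determined the irreducible spin characters of a double cover of the symmetric group whose 2-modular reductions are proportional to reductions of Specht modules. We give a short proof of their theorem. We construct a linear function on the Brauer characters of a block which, up to explicit factors, sends a reduced linear character to a product of two Schur functions, and a reduced spin character to a Schur $P$-function times a Schur function in squared variables. Comparing these products gives both directions of the theorem and the constant of proportionality.

## 1. Introduction

A double cover $\hat{\mathfrak S}_n$ of the symmetric group has two kinds of irreducible characters. The *linear* characters $\chi(\lambda)$ are inflated from $\mathfrak S_n$ and are labelled by partitions. The *spin* characters $\langle\alpha\rangle$ are labelled by strict partitions. In characteristic 2 the central involution acts trivially on every simple module, so characters of different kinds can have proportional reductions. This paper gives a new proof of the theorem which says when they do.

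Following [FM], call a strict partition $\alpha$

- *4-stepped* if subtracting 4 from any part greater than 4 gives another part;
- *4-semicongruent* if all its odd parts lie in one residue class modulo 4.

A partition with both properties is *4-stepped-and-semicongruent*, and determines a conjugate pair of partitions $\alpha_\circ,\alpha_\circ'$, recalled in §1.2. A bar over a character denotes its 2-modular Brauer character. If $\alpha$ labels two associate spin characters, they have the same reduction, and $\langle\alpha\rangle$ stands for either.

**Theorem 1.1** (Fayers–McDowell [FM]). *Suppose $\lambda$ is a partition and $\alpha$ a strict partition, both of size $n$. The Brauer characters $\overline{\langle\alpha\rangle}$ and $\overline{\chi(\lambda)}$ are proportional if and only if $\alpha$ is 4-stepped-and-semicongruent and $\lambda\in\{\alpha_\circ,\alpha_\circ'\}$. When this holds and $\alpha$ has $e$ even parts,*
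$$\overline{\langle\alpha\rangle}=2^{\lfloor e/2\rfloor}\,\overline{\chi(\lambda)}.$$

The reduced spin characters form a basis for the class functions on the 2-regular classes. Our main step (Theorem 3.3) expands every $\overline{\chi(\lambda)}$ in this basis, up to the signs of the coefficients. Theorem 1.1 lists the cases in which the expansion has just one term.

### 1.1. Discussion of earlier work

Coincidences between reductions of two linear characters were classified by Wildon [Wi], and between two spin characters, for primes other than 3, by McDowell [Mc]. Theorem 1.1 settles the mixed case.

The only earlier proof known to us is that of [FM], which treats the two directions separately. Necessity is proved by induction, through a case analysis of ladders, rim-hooks and bars. Sufficiency starts from known homogeneous spin characters and propagates proportionality with two families of operators built from induction and restriction. That proof also uses the regularisation theorems and Wildon's theorem. We need none of these steps. Our representation-theoretic inputs are the character formulae of Frobenius and Schur, the Murnaghan–Nakayama and Morris rules, and the distribution of characters into blocks.

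Our argument has two precursors. First, Fayers and McDowell remark at the end of [FM, §5] that, in RoCK blocks, the decomposition numbers in [Fa] make sufficiency equivalent to the identity in Lemma 3.4(ii) below. They deduce this identity from their theorem, whereas we prove it directly. We recall it as being older, going back to Worley's thesis [Wo]; we have not checked that source, and claim no novelty for the identity.

Second, the products we use are familiar from the basic representation of $\widehat{\mathfrak{sl}}_2$. For reduced Schur functions and their relation to quotients of partitions, see Ariki–Nakajima–Yamada [ANY] and Leclerc–Leidwanger [LL]. The mixed products of Schur functions and $Q$-functions, and the splitting of neutral fermions used in §6.2, appear in work of Ikeda–Mizukawa–Nakajima–Yamada [IMNY]; see also [AMY]. Propositions 3.1 and 3.2 can be viewed as elementary forms of the passage from the principal to the homogeneous realisation in that theory. Our contribution is to carry out both computations with one function on Brauer characters, and to deduce Theorem 1.1 in all blocks at once. No Lie theory is required.

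### 1.2. Description of the labelling partitions

We write $+$ for the row-by-row sum of partitions and $\sqcup$ for the union of their parts. For $a\geq0$ let
$$\kappa_a=(a,a-1,\dots,1),\qquad \bar\kappa_a=(2a-1,2a-5,\dots),$$
retaining only positive terms. These are the 2-cores and the 4-bar-cores respectively.

Suppose $r\geq t\geq0$, and put $u=r+t$ and $v=r-t-1$. Then
$$\text{the parts of }\kappa_r+\kappa_t\text{ are the positive terms of }\ u,u-2,\dots\ \text{ and }\ v,v-2,\dots. \tag{1}$$
Every pair $u>v\geq-1$ of opposite parity arises exactly once. So the partitions $\kappa_r+\kappa_t$ are precisely the strict partitions in which subtracting 2 from a part greater than 2 gives another part. Treating odd and even parts separately, we see that $\alpha$ is 4-stepped-and-semicongruent exactly when
$$\alpha=\bar\kappa_a\sqcup2(\kappa_r+\kappa_t) \tag{2}$$
for some $a,r,t\geq 0$. Here $a$ and $\{r,t\}$ are unique. As in [FM], $\alpha_\circ$ is the partition with 2-core $\kappa_a$ and 2-quotient $(\kappa_r,\kappa_t)$. Exchanging $r$ and $t$ gives $\alpha_\circ'$.

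### 1.3. Structure of the paper

Section 2 fixes notation and recalls the classical results we use. In §3 we define our function, state its effect on linear and spin characters, and derive the expansion theorem. The two directions of Theorem 1.1 follow in §4 and §5. The two deferred computations occupy §6.

## 2. Background

### 2.1. Symmetric functions

We follow the notation of [Mac], with real coefficients. Let
$$\Lambda=\mathbb R[p_1,p_2,\dots],\qquad \Gamma=\mathbb R[p_1,p_3,\dots],\qquad \partial_k=\partial/\partial p_k.$$
We write $(\ :\ )$ for the Hall inner product, so that $(p_\rho:p_\rho)=z_\rho$ and the Schur functions $s_\lambda$ are orthonormal.

For $\alpha$ strict, put
$$U_\alpha=2^{l(\alpha)/2}P_\alpha=2^{-l(\alpha)/2}Q_\alpha.$$
These functions form a basis of $\Gamma$. It is orthonormal for the inner product in which the $p_\rho$ are orthogonal with squared norm $2^{-l(\rho)}z_\rho$ [Mac, III.8].

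Let $s_\sigma^{(2)}=s_\sigma(x_1^2,x_2^2,\dots)$. Since $\Lambda=\mathbb R[p_2,p_4,\dots]\otimes\Gamma$, the products $s^{(2)}_\sigma P_\eta$, with $\sigma$ any partition and $\eta$ strict, form a basis of $\Lambda$.

### 2.2. Characters of the symmetric group and its double cover

A permutation of odd order has exactly one lift of odd order. So the 2-regular classes of $\hat{\mathfrak S}_n$ are labelled by the partitions $\rho$ of $n$ into odd parts. We identify a real function $f$ on these classes with $\sum_\rho z_\rho^{-1}f(\rho)p_\rho\in\Gamma$.

By Frobenius's formula, $\overline{\chi(\lambda)}$ is identified with
$$S_\lambda=s_\lambda\big|_{p_2=p_4=\dots=0}.$$

For spin characters, put $\langle\!\langle\alpha\rangle\!\rangle=\langle\alpha\rangle$ if $\alpha$ has an even number of even parts, and $\langle\!\langle\alpha\rangle\!\rangle=\sqrt2\,\langle\alpha\rangle$ otherwise. Let $T_\alpha\in\Gamma$ correspond to the reduction of $\langle\!\langle\alpha\rangle\!\rangle$. Schur's formula (see [HH]) is
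$$U_\alpha=\sum_\rho 2^{l(\rho)/2}z_\rho^{-1}\,\langle\!\langle\alpha\rangle\!\rangle(g_\rho)\,p_\rho. \tag{3}$$
Here $\rho$ has odd parts, and $g_\rho$ is the lift of a permutation of cycle type $\rho$ on which the basic spin character $\langle n\rangle$ is positive.

The element $g_\rho$ need not have odd order. The resulting sign is well known, but our proof depends on it, so we compute it. For an odd integer $k$, let $\epsilon_k=1$ if $k\equiv\pm1\pmod 8$, and $\epsilon_k=-1$ otherwise. Thus
$$\epsilon_{-k}=\epsilon_k,\qquad \epsilon_{k+4}=-\epsilon_k.$$
Let $\theta$ be the algebra automorphism of $\Gamma$ given by $p_k\mapsto\epsilon_kp_k/\sqrt2$.

**Lemma 2.1.** *We have $T_\alpha=\theta(U_\alpha)$. Consequently the $T_\alpha$ form an orthonormal basis of $\Gamma$ for the Hall inner product.*

*Proof.* The two lifts of a permutation give opposite values of every spin character. By (3), it therefore suffices to show that $\langle n\rangle$ has sign $\prod_i\epsilon_{\rho_i}$ on an odd-order lift of cycle type $\rho$.

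The preimage of the alternating group embeds in $\operatorname{Spin}(n)$, covering the permutation representation. On this subgroup $\langle n\rangle$ is a positive multiple of the spinor character. Write the angles of an odd-order rotation as $2\omega_1,2\omega_2,\dots$, with every $e^{i\omega_j}$ of odd order. Its odd-order lift then has spinor trace $\prod_j2\cos\omega_j$.

For a $k$-cycle we can take $\omega_j=2\pi j/k$ for $1\leq j\leq(k-1)/2$, because squaring permutes the non-trivial $k$th roots of unity. The negative cosines are those with $k/4<j<k/2$, and their number is even exactly when $k\equiv\pm1\pmod8$. This proves the first statement.

The second follows because $(\theta p_\rho:\theta p_\rho)=2^{-l(\rho)}z_\rho$. ∎

### 2.3. The Murnaghan–Nakayama and Morris rules

For $k>0$, let $J_k$ be multiplication by $p_k$, and let $J_{-k}=k\partial_k$. We recall how these operators act on the two families of symmetric functions.

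#### 2.3.1. The Murnaghan–Nakayama rule

Let $B(\lambda)=\{\lambda_i-i+1: i\geq1\}$. Identify $s_\lambda$ with the semi-infinite wedge of the elements of $B(\lambda)$ in decreasing order. Let $\psi_j$ be the operator which wedges $j$ on the left, and $\psi_j^*$ the corresponding contraction. Any two of these operators anticommute, except for $\psi_j$ and $\psi_j^*$ with the same index.

The Murnaghan–Nakayama rule [Mac, I.3, Example 11] and its adjoint say that
$$J_k=\sum_{j\in\mathbb Z}\psi_{j+k}\psi_j^*\qquad(k\neq0). \tag{4}$$
That is, $J_k$ adds or removes a rim-hook of length $|k|$ in all possible ways, with the usual signs.

#### 2.3.2. Morris's rule

Define operators $\beta_m$ on $\Gamma$ by
$$\beta(y)=\sum_{m\in\mathbb Z}\beta_my^m=\frac1{\sqrt2}\,E(y)D(y),\qquad E(y)=\exp\Big(2\sum_{k>0\text{ odd}}\frac{p_ky^k}k\Big),$$
where $D(y)$ is the substitution $p_k\mapsto p_k-y^{-k}$. Moving each $D$ to the right gives
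$$\beta(y_1)\cdots\beta(y_N)=2^{-N/2}\prod_{i<j}\frac{1-y_j/y_i}{1+y_j/y_i}\;E(y_1)\cdots E(y_N)\,D(y_1)\cdots D(y_N), \tag{5}$$
with each fraction expanded in powers of $y_j/y_i$.

We use the following standard facts [DJKM, Ji]:
$$\beta_m\beta_h+\beta_h\beta_m=(-1)^m\delta_{m+h,0},\qquad \beta_01=2^{-1/2},\qquad \beta_m1=0\quad(m<0), \tag{6}$$
$$U_\alpha=\beta_{\alpha_1}\cdots\beta_{\alpha_{l(\alpha)}}1, \tag{7}$$
and, for odd $k$,
$$\sum_{b\text{ even}}\beta_{k-b}\beta_b=\begin{cases}J_k&\text{if }k>0,\\ \tfrac12J_k&\text{if }k<0.\end{cases} \tag{8}$$
Equation (7) is Schur's generating function for the $Q$-functions, obtained by applying (5) to $1$. The anticommutation relation and (8) come from expanding the case $N=2$ of (5) about $y_2=-y_1$. Equation (8) is the operator form of Morris's rule.

Relations (6) and (7) determine the action of every $\beta_m$ on the basis $U_\alpha$. For $m>0$, the operator $\beta_m$ inserts a part $m$, and $\beta_{-m}$ deletes a part $m$. In each case the coefficient is $\pm1$, and the result is zero if the operation is impossible. Also $\beta_0U_\alpha=(-1)^{l(\alpha)}2^{-1/2}U_\alpha$.

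Conjugating by $\theta$ merges the two cases of (8):
$$\theta^{-1}J_k\theta=\sqrt2\,\epsilon_k\sum_{b\text{ even}}\beta_{k-b}\beta_b\qquad(k\text{ odd}). \tag{9}$$

### 2.4. Cores and quotients

It is convenient to index cores by an integer $c$, called the *charge*. Put
$$\kappa(c)=\kappa_a,\qquad\bar\kappa(c)=\bar\kappa_a,\qquad\text{where }a=\begin{cases}2c-1&\text{if }c>0,\\-2c&\text{if }c\leq0.\end{cases}$$
Both partitions have size $c(2c-1)$, and $\bar\kappa(c)$ has $|c|$ parts.

**Partitions.** The two-runner abacus [JK, §2.7] gives a bijection $(c;\mu,\nu)\mapsto\lambda(c;\mu,\nu)$ from triples consisting of an integer and two partitions to the set of all partitions. For $\lambda=\lambda(c;\mu,\nu)$, the even integers in $B(\lambda)$ and the odd integers outside $B(\lambda)$ are, respectively,
$$u_i=2(\mu_i-i-c+1)\quad\text{and}\quad v_i=2(i+c-\nu_i)-1\qquad(i\geq1). \tag{10}$$
The 2-core of $\lambda$ is $\kappa(c)$, and its 2-quotient consists of $\mu$ and $\nu'$, in an order depending on convention. We have $|\lambda|=c(2c-1)+2w$, where $w=|\mu|+|\nu|$ is the *weight*. Conjugating $\lambda$ exchanges $\mu$ and $\nu$.

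**Strict partitions.** For $\alpha$ strict, let $C(\alpha)$ be the set of integers $j\equiv1\pmod4$ such that

- $j>0$ and $j$ is not a part of $\alpha$, or
- $j<0$ and $-j$ is a part of $\alpha$.

This set determines the odd parts of $\alpha$. There are a unique integer $c$ and a unique partition $\sigma$ such that its elements are
$$j_i=4(i+c-\sigma_i)-3\qquad(i\geq1). \tag{11}$$
Let $2\eta$ be the partition formed by the even parts of $\alpha$, and write $\alpha=\alpha(c;\sigma,\eta)$.

This is again a bijective parametrisation, now with $\eta$ strict (see [BO, IMNY]). The 4-bar-core of $\alpha$ is $\bar\kappa(c)$, and $|\alpha|=c(2c-1)+2w$, where $w=2|\sigma|+|\eta|$ is the *weight*. In particular,
$$\alpha(c;\varnothing,\eta)=\bar\kappa(c)\sqcup2\eta.$$

### 2.5. Blocks

The Brauer–Robinson theorem and its extension by Bessenrodt and Olsson [BO, Theorem 4.1] take the following form in our notation.

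**Theorem 2.2.** *Two irreducible characters of $\hat{\mathfrak S}_n$, each either linear or spin, lie in the same 2-block if and only if their labels have the same charge.*

We need two consequences.

**Lemma 2.3.**

(i) *$S_\lambda$ is a linear combination of those $T_\alpha$ for which $\alpha$ has the same charge and weight as $\lambda$.*

(ii) *$T_{\bar\kappa(c)}=S_{\kappa(c)}=s_{\kappa(c)}$ for every $c$.*

*Proof.* The spans of the Brauer characters of the different blocks form a direct sum, and the $T_\alpha$ form a basis of $\Gamma$. So (i) follows from Theorem 2.2.

A 2-core has no rim-hooks of even length, so $s_{\kappa(c)}\in\Gamma$ by (4). Hence $s_{\kappa(c)}=S_{\kappa(c)}$, which by (i) is a multiple of $T_{\bar\kappa(c)}$. Both have norm 1, and both correspond to functions which are positive at the identity. This gives (ii). ∎

## 3. First results on proportionality

### 3.1. The core-raising function

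Fix a charge $c$ and a weight $w$. Choose a positive integer $N\geq w$ and put $M=c+N$. For $k$ odd, $J_k$ changes the charge by $\pm1$. Our function records the ways of reaching the core of charge $M$ in $N$ such steps.

**Definition.** Let $J(x)=\sum_{m\in\mathbb Z}J_{4M-3-2m}\,x^m$. The *core-raising function* is the linear map which sends $f\in\Gamma$ to the formal series
$$\Phi(f)=\big(J(x_1)\cdots J(x_N)f\ :\ s_{\kappa(M)}\big).$$

Write $\Delta=\prod_{1\leq i<j\leq N}(x_i-x_j)$. In the next two propositions, which are proved in §6, symmetric functions on the right-hand side are evaluated at $x_1,\dots,x_N$.

**Proposition 3.1** (Action on linear characters). *If $\lambda=\lambda(c;\mu,\nu)$ has weight $w$, then*
$$\Phi(S_\lambda)=\pm\Delta^2\,s_\mu s_\nu.$$

**Proposition 3.2** (Action on spin characters). *If $\alpha=\alpha(c;\sigma,\eta)$ has weight $w$, then*
$$\Phi(T_\alpha)=\pm2^{l(\eta)/2}\Delta^2\,s_\sigma^{(2)}P_\eta.$$

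**Example.** Take $c=0$ and $w=N=2$, so that $n=4$ and $\kappa(M)=(3,2,1)$. If $f$ has value $f_1$ at the identity and $f_3$ at elements of order 3, then
$$\Phi(f)=\Delta^2\Big(f_3(x_1^2+x_2^2)+\tfrac13(4f_3-f_1)x_1x_2\Big).$$
This gives the following values.

| Character | $(f_1,f_3)$ | $\Phi(f)/\Delta^2$ |
|---|---|---|
| $\chi(4)$, $\chi(1^4)$ | $(1,1)$ | $s_{(2)}$ |
| $\chi(3,1)$, $\chi(2,1^2)$ | $(3,0)$ | $-s_{(1^2)}$ |
| $\chi(2^2)$, $\langle4\rangle$ | $(2,-1)$ | $-s_{(1)}^2=-P_{(2)}$ |
| $\langle3,1\rangle$ | $(4,1)$ | $s^{(2)}_{(1)}$ |

The two propositions give the expansion promised in the introduction.

**Theorem 3.3.** *Let $\lambda=\lambda(c;\mu,\nu)$, and write $s_\mu s_\nu=\sum_{\sigma,\eta}m_{\sigma\eta}\,s_\sigma^{(2)}P_\eta$. Then*
$$S_\lambda=\sum_{\sigma,\eta}\pm\,2^{-l(\eta)/2}\,m_{\sigma\eta}\,T_{\alpha(c;\sigma,\eta)}.$$

*Proof.* Let $w$ be the weight of $\lambda$. By Lemma 2.3(i) we can write $S_\lambda=\sum d_{\sigma\eta}T_{\alpha(c;\sigma,\eta)}$, summing over pairs with $2|\sigma|+|\eta|=w$. Applying $\Phi$ and dividing by $\Delta^2$ gives
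$$s_\mu s_\nu=\sum\pm\,2^{l(\eta)/2}d_{\sigma\eta}\,s^{(2)}_\sigma P_\eta$$
in $N$ variables. Both sides have degree $w\leq N$, so this identity holds in $\Lambda$. Now compare coefficients in the basis $s_\sigma^{(2)}P_\eta$. ∎

### 3.2. Schur functions of 2-cores

**Lemma 3.4.**

(i) *$s_\mu\in\Gamma$ if and only if $\mu$ is a 2-core. Moreover, $s_{\kappa_r}\in\mathbb R[p_1,p_3,\dots,p_{2r-1}]$.*

(ii) *$s_{\kappa_r}s_{\kappa_t}=P_{\kappa_r+\kappa_t}$ for all $r,t\geq0$.*

*Proof.* (i) By (4), $\partial_ks_\mu=0$ exactly when $\mu$ has no rim-hook of length $k$. A partition which is not a 2-core has a rim-hook of length 2. The rim-hooks of $\kappa_r$ all have odd length at most $2r-1$.

(ii) We may assume that $r\geq t$ and $r\geq1$. Put $\eta=\kappa_r+\kappa_t$ and $R=\mathbb R[p_1,p_3,\dots,p_{2r-1}]$. The left-hand side lies in $R$ by (i).

To see that $P_\eta\in R$, take $u,v$ as in (1), and let $k>u+v=2r-1$ be odd. By (8), $\partial_k$ is a linear combination of products $\beta_{-i}\beta_{-j}$ with $i+j=k$, $i\equiv u$ and $j\equiv v\pmod2$. Either $i>u$ or $j>v$. By (1), one of $i,j$ is therefore a positive integer which is not a part of $\eta$. The two factors anticommute, so their product kills $P_\eta$. Hence $\partial_kP_\eta=0$, as required.

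In $r$ variables, $p_1,p_3,\dots,p_{2r-1}$ are algebraically independent: their Jacobian is a non-zero multiple of $\prod_{i<j}(x_i^2-x_j^2)$. So it is enough to check the identity in $r$ variables. Since $\eta$ has exactly $r$ parts, the defining formula for $P_\eta$ [Mac, III.2, with Hall–Littlewood parameter $-1$] gives
$$P_\eta=\det\big(x_i^{\eta_j}\big)\prod_{i<j}\frac{x_i+x_j}{x_i-x_j}=s_{\kappa_t}\cdot x_1\cdots x_r\prod_{i<j}(x_i+x_j).$$
The bialternant formula gives $s_{\kappa_r}=x_1\cdots x_r\prod_{i<j}(x_i+x_j)$, which completes the proof. ∎

## 4. Proportional implies 4-stepped-and-semicongruent

**Theorem 4.1.** *If $\overline{\langle\alpha\rangle}$ is proportional to $\overline{\chi(\lambda)}$, then $\alpha$ is 4-stepped-and-semicongruent and $\lambda\in\{\alpha_\circ,\alpha_\circ'\}$.*

*Proof.* Write $\lambda=\lambda(c;\mu,\nu)$. By hypothesis, the expansion of $S_\lambda$ in Theorem 3.3 has a single non-zero term, labelled by $\alpha$. Thus $\alpha=\alpha(c;\sigma,\eta)$, where
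$$s_\mu s_\nu=m\,s_\sigma^{(2)}P_\eta,\qquad m\neq0.$$

Set the even power sums equal to zero. The left-hand side becomes $S_\mu S_\nu\neq0$, while $s_\sigma^{(2)}$ vanishes unless $\sigma=\varnothing$. So $\sigma=\varnothing$, and $s_\mu s_\nu\in\Gamma$.

The degree of a product in any variable $p_{2k}$ is the sum of the degrees of its factors. Hence $s_\mu$ and $s_\nu$ both lie in $\Gamma$. By Lemma 3.4(i), $\mu=\kappa_r$ and $\nu=\kappa_t$ for some $r,t$. Lemma 3.4(ii) then gives $\eta=\kappa_r+\kappa_t$.

Therefore $\alpha=\bar\kappa(c)\sqcup2(\kappa_r+\kappa_t)$ has the form (2), and $\lambda=\lambda(c;\kappa_r,\kappa_t)$ is $\alpha_\circ$ or $\alpha_\circ'$. ∎

## 5. 4-stepped-and-semicongruent implies proportional

**Theorem 5.1.** *Suppose $\alpha$ is 4-stepped-and-semicongruent with $e$ even parts, and $\lambda\in\{\alpha_\circ,\alpha_\circ'\}$. Then $\overline{\langle\alpha\rangle}=2^{\lfloor e/2\rfloor}\overline{\chi(\lambda)}$.*

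*Proof.* By (2), we can write $\lambda=\lambda(c;\kappa_r,\kappa_t)$ and $\alpha=\alpha(c;\varnothing,\eta)$, where $\eta=\kappa_r+\kappa_t$ has $e$ parts. Lemma 3.4(ii) says that $s_{\kappa_r}s_{\kappa_t}=P_\eta$, so Theorem 3.3 gives
$$T_\alpha=\pm2^{e/2}S_\lambda.$$
The sign is positive because character degrees are positive. Finally, $T_\alpha$ corresponds to $\overline{\langle\alpha\rangle}$ when $e$ is even, and to $\sqrt2\,\overline{\langle\alpha\rangle}$ when $e$ is odd. ∎

## 6. Computing the core-raising function

It remains to prove Propositions 3.1 and 3.2. In each case the starting label differs from the target in so many positions that all $N$ steps are constrained. Summing over the possible orders of the steps produces determinants.

### 6.1. Action on linear characters

*Proof of Proposition 3.1.* For odd $k$, the operator $J_k$ commutes with setting the even power sums to zero. That specialisation is the orthogonal projection onto $\Gamma$, and $s_{\kappa(M)}\in\Gamma$. So $\Phi(S_\lambda)$ is the coefficient of $s_{\kappa(M)}$ in $J(x_1)\cdots J(x_N)s_\lambda$.

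Both $\mu$ and $\nu$ have at most $N$ parts. By (10), the set $B(\kappa(M))$ is therefore obtained from $B(\lambda)$ by deleting $u_1,\dots,u_N$ and inserting $v_1,\dots,v_N$.

Expand the product using (4). Each factor deletes one element and inserts one, so the contributing terms are exactly
$$\psi_{v_{\tau(1)}}\psi^*_{u_{\pi(1)}}\cdots\psi_{v_{\tau(N)}}\psi^*_{u_{\pi(N)}}\qquad(\pi,\tau\in\mathfrak S_N).$$
These $2N$ operators anticommute. So the displayed term sends $s_\lambda$ to $\pm\operatorname{sgn}(\pi)\operatorname{sgn}(\tau)s_{\kappa(M)}$, where the first sign is independent of $\pi$ and $\tau$.

By (10),
$$v_j-u_i=4M-3-2\big((\mu_i+N-i)+(\nu_j+N-j)\big).$$
Thus $\psi_{v_j}\psi^*_{u_i}$ occurs in $J(x)$ with coefficient $x^{\mu_i+N-i}x^{\nu_j+N-j}$. Summing over $\pi$ and $\tau$ gives
$$\Phi(S_\lambda)=\pm\det\big(x_i^{\mu_j+N-j}\big)\det\big(x_i^{\nu_j+N-j}\big)=\pm\Delta^2s_\mu s_\nu.\qquad ∎$$

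### 6.2. Action on spin characters

Here the odd parts produce a determinant, and the even parts produce the $P$-function. We treat the even parts first. Put
$$\gamma_h=(-1)^M\epsilon_{1+2h}\,\beta_{2h},\qquad \gamma(y)=\sum_{h\in\mathbb Z}\gamma_hy^h.$$

**Lemma 6.1.** *For $\eta$ strict, the coefficient of $U_{\bar\kappa(M)}$ in $\gamma(x_1^{-1})\cdots\gamma(x_N^{-1})\,U_{\bar\kappa(M)\sqcup2\eta}$ is*
$$\pm2^{-N/2}\,U_\eta(x_1,\dots,x_N)\prod_{i<j}\frac{1-x_i/x_j}{1+x_i/x_j}.$$

*Proof.* Since $\epsilon_{1+2h}\epsilon_{1-2h}=(-1)^h$, relation (6) gives
$$\gamma_m\gamma_h+\gamma_h\gamma_m=(-1)^m\delta_{m+h,0}.$$
The partition $\bar\kappa(M)$ has $|M|$ parts, all odd. So $U_{\bar\kappa(M)}$ is killed by $\gamma_h$ for $h<0$, and is multiplied by $2^{-1/2}$ by $\gamma_0$. Thus the $\gamma_h$ and the vector $U_{\bar\kappa(M)}$ satisfy the same relations (6) as the $\beta_h$ and the vector $1$.

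These relations determine the action on the basis (7). Hence the linear map
$$\iota:U_\xi\longmapsto\gamma_{\xi_1}\cdots\gamma_{\xi_{l(\xi)}}U_{\bar\kappa(M)}=\pm U_{\bar\kappa(M)\sqcup2\xi}$$
satisfies $\iota\beta_h=\gamma_h\iota$ for all $h$. Up to sign, the required coefficient is therefore the coefficient of $U_\varnothing=1$ in $\beta(x_1^{-1})\cdots\beta(x_N^{-1})U_\eta$.

To find it, use (5) and then set every $p_k$ equal to zero. Each factor $E$ becomes $1$. The factors $D$ evaluate $U_\eta$ at $p_k=-(x_1^k+\dots+x_N^k)$. As only odd $k$ occur, this value is $(-1)^{|\eta|}U_\eta(x_1,\dots,x_N)$, and the formula follows. ∎

*Proof of Proposition 3.2.* By Lemmas 2.1 and 2.3(ii), $\Phi(T_\alpha)$ is the coefficient of $U_{\bar\kappa(M)}$ in
$$\big(\theta^{-1}J(x_1)\theta\big)\cdots\big(\theta^{-1}J(x_N)\theta\big)\,U_\alpha. \tag{12}$$
Expand each factor using (9). Every term of that formula has one operator of odd index and one of even index.

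Consider their effect on the set $C(\alpha)$. For $j\equiv1\pmod4$, the operator $\beta_j$ deletes $j$ from this set and $\beta_{-j}$ inserts $j$, giving zero when that is impossible. Operators of even index leave the set unchanged. Since $\sigma$ has at most $N$ parts, (11) shows that
$$C(\bar\kappa(M))=C(\alpha)\setminus\{j_1,\dots,j_N\}.$$
So in any contributing term the $N$ odd indices are $j_1,\dots,j_N$ in some order.

Put $d_r=\sigma_r+N-r$, so that $j_r=4M-3-4d_r$. The product $\beta_{j_r}\beta_{-2h}$ occurs in $\theta^{-1}J(x)\theta$ with coefficient
$$\sqrt2\,\epsilon_{j_r-2h}\,x^{2d_r+h}=\sqrt2\,\big(\epsilon_{j_r}x^{2d_r}\big)\big(\epsilon_{1-2h}x^h\big),$$
where we have used $j_r\equiv1\pmod4$ and $\epsilon_{k+4}=-\epsilon_k$. Without changing the required coefficient, we may therefore replace the $i$th factor of (12) by
$$(-1)^M\sqrt2\,\Big(\sum_{r=1}^N\epsilon_{j_r}x_i^{2d_r}\beta_{j_r}\Big)\gamma(x_i^{-1}).$$

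The $\beta_{j_r}$ square to zero, and they anticommute with each other and with every $\gamma_h$. The product of the $N$ new factors is consequently
$$\pm2^{N/2}\det\big(x_i^{2d_r}\big)\;\gamma(x_1^{-1})\cdots\gamma(x_N^{-1})\;\beta_{j_1}\cdots\beta_{j_N}.$$
Now
$$\beta_{j_1}\cdots\beta_{j_N}U_\alpha=\pm U_{\bar\kappa(M)\sqcup2\eta},\qquad \det\big(x_i^{2d_r}\big)=s_\sigma^{(2)}\prod_{i<j}(x_i^2-x_j^2).$$
Lemma 6.1 therefore gives
$$\Phi(T_\alpha)=\pm s^{(2)}_\sigma\,U_\eta\prod_{i<j}(x_i^2-x_j^2)\,\frac{1-x_i/x_j}{1+x_i/x_j}=\pm\Delta^2s_\sigma^{(2)}U_\eta.$$
Since $U_\eta=2^{l(\eta)/2}P_\eta$, this is the stated formula. ∎

Both deferred propositions are now proved, so Theorems 4.1 and 5.1 together establish Theorem 1.1.
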